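\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\underline{u}}
\newcommand{\Pb}{\underline{\Psi}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\underline{\mathcal{F}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\so}{\mathring{s}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp stability criteria for simple waves of\\ 1+1 dimensional quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which simple traveling waves $\zeta(t-x)$ are globally stable for the Lorentz invariant variational wave equations in one spatial dimension. For every $C^3$ nonlinearity, and all profiles with bounded first and second derivatives, we give a necessary and sufficient condition. No decay is assumed. For a generic nonlinearity the condition is that $(\zeta')^4$ be integrable and that $(\zeta')^3$ have a bounded primitive. The same two quantities control the admissible perturbations. In particular, the decay rate $|x|^{-1-\gamma}$ in the stability theorem of Abbrescia and Wong can be lowered to $|x|^{-1/3-\gamma}$, but in general not to $|x|^{-1/3}$. The proof rests on a formula for the Jacobian of the dynamical double null coordinates as a single integral of the initial data.
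\end{abstract}

\section{Introduction}

We study the initial value problem on the Minkowski plane $(\R^{1,1},\eta)$ for
\begin{equation}\label{eq:main}
\partial_\mu\big(e^{f(\sigma)}\eta^{\mu\nu}\partial_\nu\phi\big)=0,\qquad \sigma=-(\partial_t\phi)^2+(\partial_x\phi)^2,
\end{equation}
where $f\in C^3(\R)$. Its solutions are the critical points of $\int F(\sigma)\dd t\dd x$ with $F'=e^f$. Throughout, a \emph{global solution} is a $C^2$ solution on all of $\R^{1,1}$.

Equation \eqref{eq:main} satisfies the null condition, and every function $\zeta(t-x)$ solves it. Abbrescia and Wong \cite{AW} proved that these \emph{simple waves} are globally stable, whatever their size, if the profile and the perturbation are $O(|x|^{-1-\gamma})$, $\gamma>0$, together with their derivatives up to second order. Our purpose is to find out exactly which simple waves are stable, and under which perturbations. We call $f$ \emph{generic} if
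\begin{equation}\label{eq:generic}
\big(f''-2f'^2\big)(0)\neq0\qquad\text{and}\qquad\big(f'''-9f'f''+10f'^3\big)(0)\neq0 ;
\end{equation}
an example is $f(\sigma)=\sigma$. The precise form of the following theorem is in Section \ref{sec:statement}. In it, $I$ ranges over bounded intervals.

\begin{thm}[Rough statement]
Let $\zeta(t-x)$ be a simple wave of bounded slope for which the slices of constant $t$ are uniformly spacelike.
\begin{enumerate}
\item If $f$ is generic, the wave is stable if and only if
\[
\sup|\zeta''|<\infty,\qquad \int_\R(\zeta')^4\dd x<\infty,\qquad \sup_I\Big|\int_I(\zeta')^3\dd x\Big|<\infty .
\]
\item For every $f$ there is a function $J$ such that, when $\zeta''$ is bounded, the wave is stable if and only if $\int_I(\zeta')^3J(\rho\zeta')\dd x$ is bounded uniformly in $I$ and in small $\rho$.
\item For every $f$, if $\zeta'\in L^3$ and $\zeta''$ is bounded, the wave is stable under perturbations of the gradient that are small in $C^1\cap L^3$. The exponent $3$ cannot be raised when $f''(0)\ne2f'(0)^2$.
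\end{enumerate}
\end{thm}

For generic $f$, the wave with $\zeta'=(1+x^2)^{-\gamma/2}$ is thus stable exactly when $\gamma>1/3$, and the wave with $\zeta'=(1+x^2)^{-\gamma/2}\sin x$ exactly when $\gamma>1/4$. We also show that, for generic $f$, the two integral conditions constrain every global solution with a small left-moving part, unless one of its Riemann invariants is initially monotone. Finally, we obtain a global existence criterion and a stability theorem for large solutions that are not close to any simple wave.

Earlier stability results exploit the fact that localized waves with different speeds soon separate. Luli, Yang and Yu \cite{LYY} captured this with weighted energy estimates for semilinear equations, and Zha \cite{Zha} extended their method to quasilinear ones. Cha and Shao \cite{CS} used it to prove the stability of large traveling waves for systems. For first order systems, see the theory of weak linear degeneracy \cite{LZK,Zhou} and the work of Liu and Qu \cite{LQ} on traveling waves. These works cover more general equations than ours, but to our knowledge they all need an integrable gradient, and they give only sufficient conditions on the profile. More is known for the relativistic string, which is totally linearly degenerate: Wang and Wei \cite{WW} allow large perturbations in the direction of travel, and a necessary and sufficient condition for global existence is given in \cite{KZZ}; see also \cite{KT}. In the opposite direction, blow-up for small periodic data without genuine nonlinearity was studied in \cite{KM,CD}.

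Our approach keeps the dynamical double null coordinates of \cite{AW}. In these coordinates the wave variables can be found explicitly, because \eqref{eq:main} has Riemann invariants $r,s$. The invariants, and the exceptional role of the Born--Infeld equation, appear in the physics literature \cite{Bab,MNW}. What remains is a \emph{linear} system for the Jacobian, with coefficients proportional to $r^3$ and $s^3$. This explains the exponent $3$. We solve that system by Riemann's method. The use of this method in characteristic coordinates is classical; see Ludford \cite{Lud}, and \cite{SZ} for a recent version based on conservation laws. Our contribution is the analysis of the resulting formula near the null lines $rs=0$. There, Lorentz invariance and two superposition identities reduce the Riemann function to the single function $J$. Since we never put absolute values inside the main integrals, the same formula proves both stability and instability.

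\section{The acoustic geometry}

Put $v=(t+x)/2$ and $y=(t-x)/2$. As in \cite{AW}, let
\[
\Psi=\partial_v\phi=(\partial_t+\partial_x)\phi,\qquad \Pb=\partial_y\phi=(\partial_t-\partial_x)\phi,\qquad\text{so that }\sigma=-\Psi\Pb .
\]
Let $\Sigma$ be the largest open interval containing $0$ on which $1+2\sigma f'>0$. On $\Sigma$ define
\[
c=\sqrt{1+2\sigma f'},\qquad k=-\frac{2f'}{(1+c)^2},\qquad h=\exp\int_0^\sigma\frac{f'}{1+c},\qquad N=f''-2f'^2 .
\]
Set $a=k\Psi^2$ and $b=k\Pb^2$. Since $k\sigma=(1-c)/(1+c)$, we have $1-ab=4c/(1+c)^2>0$. Expanding \eqref{eq:main} gives $(1+c^2)\phi_{vy}=f'\,(\Pb^2\phi_{vv}+\Psi^2\phi_{yy})$, which is the same as
\begin{equation}\label{eq:factored}
(1+ab)\phi_{vy}+b\,\phi_{vv}+a\,\phi_{yy}=0 .
\end{equation}
The null directions of the acoustic metric are therefore $\partial_v+a\partial_y$ and $\partial_y+b\partial_v$. When $1+a>0$ and $1+b>0$, the slices of constant $t$ are spacelike, and the two speeds are
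\[
V_+=\frac{1-a}{1+a}\;>\;V_-=-\frac{1-b}{1+b}.
\]

Define the Riemann invariants and their product by
\[
r=h(\sigma)\Psi,\qquad s=h(\sigma)\Pb,\qquad w=rs=-\sigma h^2 .
\]
We have $h+\sigma h'=\frac12(1+c)h$ and $\mathrm dw/\mathrm d\sigma=-ch^2$. So $\sigma\mapsto w$ maps $\Sigma$ diffeomorphically onto an open interval $W\ni0$, and $(\Psi,\Pb)\mapsto(r,s)$ is a $C^3$ diffeomorphism from $\{\sigma\in\Sigma\}$ onto $\{rs\in W\}$. Moreover
\[
\mathrm dr=\tfrac12(1+c)h\,(\mathrm d\Psi+a\dd\Pb),\qquad \mathrm ds=\tfrac12(1+c)h\,(\mathrm d\Pb+b\dd\Psi).
\]
Hence, for $C^1$ functions $\Psi,\Pb$ with $\sigma\in\Sigma$, the transport equations
\begin{equation}\label{eq:transport}
(\partial_y+b\partial_v)r=0,\qquad(\partial_v+a\partial_y)s=0
\end{equation}
read $\Psi_y+ab\Pb_v+a\Pb_y+b\Psi_v=0$ and $\Pb_v+ab\Psi_y+a\Pb_y+b\Psi_v=0$. Their difference is $(1-ab)(\Psi_y-\Pb_v)=0$. Thus \eqref{eq:transport} is equivalent to the existence of a potential $\phi$ solving \eqref{eq:factored}.

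Regard $K=k/h^2$ as a function of $w$. Then $a=r^2K(rs)$, $b=s^2K(rs)$ and $K(0)=-f'(0)/2$. Using $cc'=f'+\sigma f''$, we find $\mathrm dK/\mathrm d\sigma=-2N/(c(1+c)^2h^2)$. Consequently
\begin{equation}\label{eq:kappa}
\kappa(w):=\frac{K'(w)}{1-w^2K^2}=\frac{N}{2c^3h^4}\in C^1(W).
\end{equation}
Since $c'(0)=f'(0)$ and $h'(0)=f'(0)/2$, we get
\[
\kappa(0)=\tfrac12N(0),\qquad \kappa'(0)=-\tfrac12\big(f'''-9f'f''+10f'^3\big)(0).
\]
So \eqref{eq:generic} says that $\kappa(0)\kappa'(0)\neq0$. We also set $E(w)=\exp\int_0^wz^2K(z)\kappa(z)\dd z$.

In double null coordinates $(u,\ub)$, equations \eqref{eq:transport} say that $r$ depends only on $u$ and $s$ only on $\ub$. The next lemma gives the equations for the change of variables.

\begin{lem}\label{lem:closed}
Let $r=r_0(u)$ and $s=s_0(\ub)$ be $C^1$, with $rs\in W$, and let $\alpha,\beta$ be continuous on an open subset of $\R^2$. The one-forms
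\begin{equation}\label{eq:forms}
\theta_1=E\,(\alpha\dd u-b\beta\dd\ub),\qquad \theta_2=E\,(a\alpha\dd u-\beta\dd\ub)
\end{equation}
are closed in the sense of distributions if and only if
\begin{equation}\label{eq:jac}
\partial_{\ub}\alpha=-r_0'(u)\,s^3\kappa(rs)\,\beta,\qquad \partial_u\beta=-s_0'(\ub)\,r^3\kappa(rs)\,\alpha .
\end{equation}
\end{lem}

\begin{proof}
Put $p=E\alpha$ and $q=E\beta$. The Leibniz rule is valid because $a,b,E$ are $C^1$. Closedness means $p_{\ub}+bq_u=-b_uq$ and $ap_{\ub}+q_u=-a_{\ub}p$. Equivalently,
\[
(1-ab)p_{\ub}=-b_uq+ba_{\ub}p,\qquad(1-ab)q_u=-a_{\ub}p+ab_uq .
\]
Now $b_u=r_0's^3K'$ and $a_{\ub}=s_0'r^3K'$. So $ba_{\ub}=(1-ab)\partial_{\ub}\ln E$ and $ab_u=(1-ab)\partial_u\ln E$, which gives \eqref{eq:jac}. Its right sides are continuous, so it then holds classically.
\end{proof}

\section{The Riemann function}

Given $(\rho,\tau)$, define $\lambda(r,s)=\lambda(r,s;\rho,\tau)$ and $\mu(r,s)=\mu(r,s;\rho,\tau)$ by
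\begin{equation}\label{eq:volterra}
\lambda(r,s)=\int_\tau^ss_1^3\kappa(rs_1)\mu(r,s_1)\dd s_1,\qquad
\mu(r,s)=\kappa(\rho s)+\int_\rho^rr_1^3\kappa(r_1s)\lambda(r_1,s)\dd r_1 .
\end{equation}
In other words, they solve the Goursat problem
\begin{equation}\label{eq:adjoint}
\partial_s\lambda=s^3\kappa(rs)\mu,\qquad\partial_r\mu=r^3\kappa(rs)\lambda,
\end{equation}
with data $\lambda(r,\tau)=0$ and $\mu(\rho,s)=\kappa(\rho s)$. Consider a compact rectangle that contains $(\rho,\tau)$ and on which $rs\in W$. Substituting the first equation of \eqref{eq:volterra} into the second gives a Volterra operator whose $n$-th power has norm at most $C^n/(n!)^2$. So the Goursat problem is uniquely solvable for any continuous data. As $\kappa\in C^1$, the iteration may be differentiated once, and $\lambda,\mu$ are $C^1$ in all four variables.

Fix $w_0\in(0,1]$ with $[-w_0,w_0]\subset W$. For $|w|\le w_0$ and $0\le z\le w_0$ put
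\[
J(w)=\mu(0,1;w,0),\qquad \varkappa(z)=\max_{|w|\le z}|\kappa(w)| .
\]
The function $J$ is $C^1$ and depends only on $f$. Lorentz boosts act by $(r,s)\mapsto(\ell r,s/\ell)$. For $\ell\ne0$, the pair $(\ell^4\lambda,\mu)(\ell r,s/\ell;\ell\rho,\tau/\ell)$ solves the same Goursat problem as $(\lambda,\mu)(r,s;\rho,\tau)$. Taking $\ell=s$, and using continuity at $s=0$, we obtain
\begin{equation}\label{eq:scaling}
\mu(0,s;\rho,0)=J(\rho s).
\end{equation}

In the next two lemmas $R,S\le M$ and $RS\le w_0$. All arguments lie in the rectangle $[-R,R]\times[-S,S]$, and $C$ depends only on $f$ and $M$.

\begin{lem}\label{lem:bounds}
We have
\begin{equation}\label{eq:basic}
\begin{aligned}
|\mu(r,s)|&\le C\varkappa(R|s|),& |\mu(r,s)-\mu(0,s)|&\le Cr^4\varkappa(R|s|),\\
|\lambda(r,s)|&\le C\varkappa(S|r|),& |\lambda(r,s)-\lambda(r,0)|&\le Cs^4\varkappa(S|r|).
\end{aligned}
\end{equation}
Let $\nu=\mu-\kappa(\rho s)$, and let a dot denote $\partial_\rho$. With norms taken in the variables $(r,s)$,
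\begin{equation}\label{eq:C1}
\|\lambda\|_{C^1}+\|\dot\lambda\|_{C^1}\le CS^3,\qquad \|\nu\|_{C^1}+\|\dot\nu\|_{C^1}\le CR^3S^3,\qquad|\partial_s\lambda|+|\partial_s\dot\lambda|\le C|s|^3 .
\end{equation}
Finally,
\begin{equation}\label{eq:Jkappa}
|J(w)-\kappa(w)|\le Cw^4\varkappa(|w|)^3 .
\end{equation}
\end{lem}

\begin{proof}
The iteration bounds $\lambda,\mu,\dot\lambda,\dot\mu$ by $C$. The estimates \eqref{eq:basic} can then be read off from \eqref{eq:volterra}. Differentiating in $\rho$ gives
\[
\dot\lambda=\int_\tau^ss_1^3\kappa(rs_1)\dot\mu(r,s_1)\dd s_1,\qquad
\dot\nu=-\rho^3\kappa(\rho s)\lambda(\rho,s)+\int_\rho^rr_1^3\kappa(r_1s)\dot\lambda(r_1,s)\dd r_1 .
\]
In particular $\partial_r\mu=r^3\kappa\lambda$ and $\partial_r\dot\mu=r^3\kappa\dot\lambda$ are bounded. The formulas for $\lambda$ and $\dot\lambda$ now give the first and third bounds in \eqref{eq:C1}. Inserting the first bound into the formulas for $\nu$ and $\dot\nu$ gives the second. For \eqref{eq:Jkappa}, take $R=|w|$ and $S=1$. Then $|\mu|\le C\varkappa(|w|)$, so $|\lambda|\le C\varkappa(|w|)^2$, and so $|\nu|\le Cw^4\varkappa(|w|)^3$.
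\end{proof}

\begin{lem}\label{lem:super}
The following identities hold:
\begin{align}
\mu(0,s;\rho,\tau)&=\mu(0,s;\rho,\tau')+\int_\rho^0\rho_1^3\,\lambda(\rho_1,\tau';\rho,\tau)\,\mu(0,s;\rho_1,\tau')\dd\rho_1,\label{eq:super1}\\
\lambda(r,0;\rho,\tau)&=\int_\tau^0\tau_1^3\,\mu(0,\tau_1;\rho,\tau)\,J(\tau_1r)\dd\tau_1 .\label{eq:super2}
\end{align}
\end{lem}

\begin{proof}
Direct differentiation shows that the solution $(\tilde\lambda,\tilde\mu)$ of \eqref{eq:adjoint} with data $\tilde\lambda(r,\tau')=g(r)$ and $\tilde\mu(\rho,s)=0$ is
\[
\tilde\lambda=g(r)+\int_\rho^r\rho_1^3g(\rho_1)\lambda(r,s;\rho_1,\tau')\dd\rho_1,\qquad
\tilde\mu=\int_\rho^r\rho_1^3g(\rho_1)\mu(r,s;\rho_1,\tau')\dd\rho_1 .
\]
The difference $(\lambda,\mu)(\cdot\,;\rho,\tau)-(\lambda,\mu)(\cdot\,;\rho,\tau')$ is such a solution, with $g(r)=\lambda(r,\tau';\rho,\tau)$. This proves \eqref{eq:super1}.

The system \eqref{eq:adjoint} is invariant under exchanging $(r,\lambda)$ with $(s,\mu)$. Hence the solution with data $\tilde\lambda(r,\tau)=0$ and $\tilde\mu(0,s)=g(s)$ has
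\[
\tilde\lambda(r,s)=\int_\tau^s\tau_1^3g(\tau_1)\mu(s,r;\tau_1,0)\dd\tau_1 .
\]
Apply this to $(\lambda,\mu)(\cdot\,;\rho,\tau)$, set $s=0$, and use \eqref{eq:scaling}.
\end{proof}

For a bounded continuous function $g$ on $\R$, and $R\|g\|_\infty\le w_0$, define
\[
[g]_R=\sup_{|\rho|\le R}\,\sup_I\Big|\int_Ig^3J(\rho g)\dd x\Big|,\qquad
\Q(g)=\int_\R g^4\dd x+\sup_I\Big|\int_Ig^3\dd x\Big| .
\]
Since $J$ is Lipschitz, $[g]_R\le C(1+R)\Q(g)$.

\section{Simple wave solutions and their perturbations}

We prescribe $(\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1)\in C^2\times C^1$. We write $\Psi_0=\phi_1+\phi_0'$ and $\Pb_0=\phi_1-\phi_0'$, and let $r_0,s_0$ be the corresponding Riemann invariants. The norm of $C^1$ is $\|g\|_\infty+\|g'\|_\infty$.

\begin{dfn}
The data are \emph{admissible} if $-\Psi_0\Pb_0$ takes values in $\Sigma$, the functions $r_0,s_0$ are bounded, and
\[
rs\in W,\quad 1+a>0,\quad 1+b>0\qquad\text{on }\ \mathcal R=[\inf r_0,\sup r_0]\times[\inf s_0,\sup s_0].
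\]
\end{dfn}

We will mostly consider data with a small left-moving part, in the sense that
\begin{equation}\label{eq:H}
|\Pb_0|\le M,\qquad 1-\tfrac12f'(0)\Pb_0^2\ge M^{-1},\qquad|\Psi_0|\le\epsilon .
\end{equation}
Suppose $\epsilon$ is small in terms of $M\geq1$. Then $|h-1|\le C|\Psi_0\Pb_0|$. So these data are admissible, with $1+a$ and $1+b$ at least $1/(2M)$ on $\mathcal R$. Moreover $|r_0|$ is comparable to $|\Psi_0|$, and $|s_0|$ to $|\Pb_0|$. We also have $|r_0^3-\Psi_0^3|\le C\Psi_0^4$ and $|s_0^3-\Pb_0^3|\le C\Pb_0^4$. Therefore
\begin{equation}\label{eq:Qcomp}
C^{-1}\Q(\Psi_0)\le\Q(r_0)\le C\Q(\Psi_0),\qquad C^{-1}\Q(\Pb_0)\le\Q(s_0)\le C\Q(\Pb_0).
\end{equation}

A \emph{profile} is a function $\zeta\in C^2(\R)$ with $\zeta'$ bounded and $\inf(1-2f'(0)\zeta'^2)>0$. The last condition is the hyperbolicity assumption of \cite{AW}. The simple wave $\zeta(t-x)$ has $\Psi_0=r_0=0$ and
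\[
\Pb_0=s_0=\so,\qquad \so(x):=2\zeta'(-x).
\]

\begin{dfn}
The profile $\zeta$ is \emph{stable} if there is a global solution for all data for which $(\Psi_0,\Pb_0-\so)$ is small enough in $C^1\cap L^1$. It is \emph{unstable} if there is a sequence $\chi_n\to0$ in $C_c^\infty((-1,1))$ such that none of the data $(\zeta(-x),\,\zeta'(-x)+\chi_n(x))$ has a global solution.
\end{dfn}

These two properties exclude each other. Instability is stronger than the mere failure of stability, since only smooth and localized perturbations may be used.

\section{Statement of the main theorems}\label{sec:statement}

\begin{thm}[Classification of simple waves]\label{thm:class}
Let $\zeta$ be a profile, and consider the condition
\begin{equation}\label{eq:J}
[\zeta']_\delta<\infty\quad\text{for some }\delta>0 .
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:J} holds and $\zeta''$ is bounded, then $\zeta$ is stable. A perturbation of size $\epsilon$ changes $\Psi,\Pb$ by $O(\epsilon)$ in $C^1$, and the Jacobian matrix of the coordinates by $O(\epsilon)$ in $L^\infty$. Here, as in \cite{AW}, each solution is written in its own double null coordinates.
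\item[(b)] If \eqref{eq:J} fails, then $\zeta$ is unstable.
\item[(c)] If $N(0)\neq0$ and $\zeta''$ is unbounded, then $\zeta$ is unstable.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:class}
Let $\zeta$ be a profile.
\begin{enumerate}
\item[(a)] Let $f$ be generic. Then $\zeta$ is stable if $\zeta''$ is bounded and $\Q(\zeta')<\infty$. Otherwise it is unstable.
\item[(b)] Let $N(\sigma)/\sigma^m$ have a finite nonzero limit at $0$ for an integer $m\ge0$, and let $\zeta''$ be bounded. Suppose that $m$ is odd, or that $\zeta'$ has a fixed sign near each of $\pm\infty$. Then $\zeta$ is stable if $\zeta'\in L^{3+m}$, and unstable otherwise.
\item[(c)] All profiles with bounded $\zeta''$ are stable if and only if $N=0$ near $0$. This means that, for small $\sigma$, \eqref{eq:main} is the linear wave equation or a Born--Infeld equation.
\end{enumerate}
\end{cor}

The next theorem allows perturbations that are not integrable. The right-moving part of the perturbation need not be small.

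\begin{thm}[Global existence]\label{thm:global}
Let $m\ge0$ satisfy $N(\sigma)=O(|\sigma|^m)$; the value $m=0$ is always allowed. For each $M\geq1$ there is $\epsilon>0$ with the following property. Suppose that the data satisfy \eqref{eq:H}, that $|\Pb_0'|\le M$ and $|\Psi_0'|\le\epsilon$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $\Q(\Pb_0)\le M$ and $\Q(\Psi_0)\le\epsilon$;
\item[(ii)] $\|\Pb_0\|_{L^{3+m}}\le M$ and $\|\Psi_0\|_{L^{3+m}}\le\epsilon$.
\end{enumerate}
Then there is a unique global solution, and its first and second derivatives are bounded.
\end{thm}

\begin{rmk}[Sharpness of the exponent]
Let $N$ be as in Corollary \ref{cor:class}(b). Let $\zeta$ be any profile with $\zeta''$ bounded and $\zeta'=o(|x|^{-1/(3+m)})$. For every small $\epsilon>0$, the profile with slope $\zeta'+\epsilon(1+x^2)^{-1/(6+2m)}$ is unstable, by that corollary. So the wave $\zeta$ is destroyed by arbitrarily small perturbations of the gradient that decay like $|x|^{-1/(3+m)}$. These perturbations are small in $C^1\cap L^p$ for every $p>3+m$.
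\end{rmk}

For generic $f$, the quantities in (i) cannot be dispensed with, even for an individual solution.

\begin{thm}[Necessity]\label{thm:rigid}
Let $f$ be generic. For each $M\ge1$ there is $\epsilon>0$ with the following property. Suppose that the data satisfy \eqref{eq:H}, that neither $r_0$ nor $s_0$ is monotone, and that there is a global solution. Then $\Q(\Psi_0)+\Q(\Pb_0)<\infty$.
\end{thm}

No decay is assumed here. The hypothesis on monotonicity holds whenever $\Psi_0,\Pb_0$ tend to zero at infinity and neither vanishes identically. It cannot be dropped; see Example \ref{ex:monotone}.

Our last theorem needs no smallness. On $\mathcal R$ define
\[
A=\frac{1+b}{(1-ab)E},\qquad B=\frac{1+a}{(1-ab)E},
\]
and put $\alpha_0=A(r_0,s_0)$ and $\beta_0=B(r_0,s_0)$. Let
\begin{align*}
\F(\rho,\tau;x_1,x_2)&=\int_{x_1}^{x_2}\big[s_0^3\,\mu(r_0,s_0;\rho,\tau)\,\beta_0-r_0^3\,\lambda(r_0,s_0;\rho,\tau)\,\alpha_0\big]\dd x,\\
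\Fb(\rho,\tau;x_1,x_2)&=\int_{x_1}^{x_2}\big[r_0^3\,\mu(s_0,r_0;\tau,\rho)\,\alpha_0-s_0^3\,\lambda(s_0,r_0;\tau,\rho)\,\beta_0\big]\dd x .
\end{align*}

\begin{thm}[Large data]\label{thm:large}
Let the data be admissible.
\begin{enumerate}
\item[(a)] A global solution exists if and only if both functions
\begin{equation}\label{eq:formula}
\begin{aligned}
\alpha(u,\ub)&=\alpha_0(u)+r_0'(u)\,\F\big(r_0(u),s_0(\ub);\ub,u\big),\\
\beta(u,\ub)&=\beta_0(\ub)+s_0'(\ub)\,\Fb\big(r_0(u),s_0(\ub);u,\ub\big)
\end{aligned}
\end{equation}
are positive on $\R^2$. It is then unique.
\item[(b)] Suppose that $\Psi_0,\Pb_0\in C^1\cap L^3$, and that there is a global solution with bounded second derivatives. Then the same is true for all data whose $\Psi_0,\Pb_0$ are sufficiently close to these in $C^1\cap L^3$. As functions of $(u,\ub)$, the pair $(\Psi,\Pb)\in C^1$ and the derivatives of $t,x,\phi$ in $L^\infty$ depend Lipschitz continuously on the data in this neighborhood.
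\end{enumerate}
\end{thm}

\section{Initial data and gauge fixing}

We normalize the null coordinates by $u=\ub=x$ on $\{t=0\}$. (Our $\ub$ has the opposite sign to that of \cite{AW}.) The initial line is then the diagonal, and the future is $\{u>\ub\}$. The change of variables will be determined by $2\dd v=\theta_1$ and $2\dd y=\theta_2$, with $\theta_1,\theta_2$ as in \eqref{eq:forms}. These relations give
\begin{equation}\label{eq:derivs}
\partial_ut=\tfrac12(1+a)E\alpha,\qquad \partial_{\ub}t=-\tfrac12(1+b)E\beta,\qquad \partial_ux=V_+\partial_ut,\qquad\partial_{\ub}x=V_-\partial_{\ub}t .
\end{equation}
The Jacobian determinant is a nonvanishing multiple of $\alpha\beta$. Where the map is invertible,
\begin{equation}\label{eq:ux}
\partial_xu=A(r,s)/\alpha,\qquad\partial_x\ub=B(r,s)/\beta .
\end{equation}
Our normalization therefore requires
\begin{equation}\label{eq:diag}
\alpha(x,x)=\alpha_0(x),\qquad\beta(x,x)=\beta_0(x).
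\end{equation}

For $P=(u,\ub)$, let $T(P)$ be the closed triangle with vertices $P$, $(u,u)$ and $(\ub,\ub)$. Integrate \eqref{eq:jac} from the diagonal and iterate. On compact sets the $n$-th term is bounded by $C^{n+1}|u-\ub|^n/n!$. So the linear problem \eqref{eq:jac}, \eqref{eq:diag} has a continuous solution $(\alpha,\beta)$ on $\R^2$, and it is unique on each $T(P)$.

By Lemma \ref{lem:closed}, there is a $C^1$ map $\Theta\colon(u,\ub)\mapsto(t,x)$ with $2\dd v=\theta_1$, $2\dd y=\theta_2$ and $\Theta(0,0)=(0,0)$. Since $E(A-bB)=1$ and $E(aA-B)=-1$, it satisfies $\Theta(x,x)=(0,x)$.

\begin{prop}\label{prop:criterion}
For admissible data, a global solution exists if and only if the solution $(\alpha,\beta)$ of \eqref{eq:jac}, \eqref{eq:diag} is positive on $\R^2$. In that case $\Theta$ is a $C^1$ diffeomorphism of $\R^2$, and the global solution is unique and given by $r=r_0(u)$, $s=s_0(\ub)$.
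\end{prop}

\begin{proof}
Choose $\Lambda>\max_{\mathcal R}|V_\pm|$.

\emph{Sufficiency.} If $\alpha,\beta>0$, then $\Theta$ is a local diffeomorphism. Integrating \eqref{eq:derivs} along the two characteristic sides of $T(P)$ gives $|x-u|\le\Lambda|t|$ and $|x-\ub|\le\Lambda|t|$. Hence $\Theta$ is proper. It is therefore a covering of $\R^2$, and so a diffeomorphism. The functions $r_0(u)$ and $s_0(\ub)$ are $C^1$ in $(t,x)$ and solve \eqref{eq:transport}. The potential $\phi$ with $\phi(0,0)=\phi_0(0)$ is a global solution with the given data.

\emph{Necessity and uniqueness.} Let $\phi$ be any global solution. We first show that $(r,s)$ is defined everywhere and takes values in $\mathcal R$. Fix a triangle $\{t\ge0,\ |x|\le L-\Lambda t\}$, and suppose that the claim holds in it up to some time. By uniform continuity, $(r,s)$ stays for a little longer in a neighborhood of $\mathcal R$ where $|V_\pm|<\Lambda$. The backward characteristics from these later points remain in the triangle and reach $t=0$. By \eqref{eq:transport}, the claim holds at these points too. It is a closed condition, so it holds in the whole triangle. Let $L\to\infty$, and argue likewise for $t\le0$.

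The speeds $V_\pm$ are now bounded $C^1$ functions of $(t,x)$. Let $u(t,x)$ and $\ub(t,x)$ be the feet on $\{t=0\}$ of the characteristics of speeds $V_-$ and $V_+$ through $(t,x)$. They are $C^1$ functions with positive $x$-derivatives. As $V_+>V_-$, the function $\ub$ is strictly decreasing in $t$, with nonzero derivative, along each curve of constant $u$. So $U=(u,\ub)$ is a diffeomorphism onto a connected open set $\mathcal O$.

If $P=(u_*,\ub_*)=U(t_*,x_*)$, then $T(P)\subset\mathcal O$. To see this, let $t_*>0$; the other case is symmetric. For $u_1\in[\ub_*,u_*]$, the curve $u=u_1$ meets $t=t_*$ at a point $x\le x_*$, where $\ub\le\ub_*$. So $\ub$ takes every value in $[\ub_*,u_1]$ along that curve.

The map $U^{-1}$ satisfies $y_u=av_u$ and $v_{\ub}=by_{\ub}$. Hence $2\dd v$ and $2\dd y$ have the form \eqref{eq:forms} with some continuous functions $\tilde\alpha,\tilde\beta$. By \eqref{eq:ux} these are positive and satisfy \eqref{eq:diag}. By Lemma \ref{lem:closed} they solve \eqref{eq:jac}. Uniqueness on triangles gives $(\tilde\alpha,\tilde\beta)=(\alpha,\beta)$, and thus $U^{-1}=\Theta$ on $\mathcal O$. It follows that $\mathcal O=\{P:U(\Theta(P))=P\}$ is closed. So $\mathcal O=\R^2$, the functions $\alpha,\beta$ are positive, and $\phi$ is the solution constructed above.
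\end{proof}

For a global solution, \eqref{eq:ux} gives
\begin{equation}\label{eq:rx}
\partial_xr=r_0'(u)A(r,s)/\alpha,\qquad\partial_xs=s_0'(\ub)B(r,s)/\beta .
\end{equation}
By \eqref{eq:transport}, the second derivatives of $\phi$ are bounded exactly when these two quantities are.

\section{Jacobian bounds}

\begin{proof}[Proof of Theorem \ref{thm:large}(a)]
By Proposition \ref{prop:criterion}, it suffices to show that the solution of \eqref{eq:jac}, \eqref{eq:diag} is given by \eqref{eq:formula}. Fix $P=(u_*,\ub_*)$, and put $\rho=r_0(u_*)$ and $\tau=s_0(\ub_*)$. Consider
\[
\omega=s^3\mu\beta\dd\ub-r^3\lambda\alpha\dd u ,
\]
with $\lambda,\mu$ evaluated at $(r_0(u),s_0(\ub);\rho,\tau)$. Equations \eqref{eq:jac} and \eqref{eq:adjoint} give
\[
\partial_u(s^3\mu\beta)=r^3s^3\kappa\,(r_0'\lambda\beta-s_0'\mu\alpha)=-\partial_{\ub}(r^3\lambda\alpha).
\]
So the integral of $\omega$ over the boundary of $T(P)$ is zero. On the side $\ub=\ub_*$ we have $\lambda=0$, and on the side $u=u_*$ we have $\mu=\kappa(\rho s)$. Therefore
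\[
\int_{\ub_*}^{u_*}s^3\kappa(\rho s)\beta(u_*,\ub)\dd\ub=\F(\rho,\tau;\ub_*,u_*).
\]
Integrating the first equation of \eqref{eq:jac} along $u=u_*$ now gives the formula for $\alpha$. The formula for $\beta$ follows on exchanging $(u,r,\alpha)$ with $(\ub,s,\beta)$.
\end{proof}

From now on $R=\|r_0\|_\infty$ and $S=\|s_0\|_\infty$. We measure the initial overlap of the two waves by
\[
\X=\int_\R\big[r_0^2|s_0|^3\varkappa(R|s_0|)+s_0^2|r_0|^3\varkappa(S|r_0|)\big]\dd x .
\]

\begin{lem}\label{lem:F}
Assume \eqref{eq:H}, with $\epsilon$ small in terms of $M$. For $|\rho|\le R$, $|\tau|\le S$ and all $x_1,x_2$,
\[
|\F|\le C\big([s_0]_R+S^4[r_0]_S+\X\big),\qquad|\Fb|\le C\big([r_0]_S+R^4[s_0]_R+\X\big),
\]
where $C$ depends only on $f$ and $M$.
\end{lem}

\begin{proof}
Since $ab$ and $E-1$ are $O(r^2s^2)$, we have
\begin{equation}\label{eq:ab0}
|\alpha_0-1|\le Cs_0^2,\qquad|\beta_0-1|\le Cr_0^2 .
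\end{equation}
Together with \eqref{eq:basic}, this gives
\[
\Big|\F-\int_{x_1}^{x_2}s_0^3\mu(0,s_0;\rho,\tau)\dd x+\int_{x_1}^{x_2}r_0^3\lambda(r_0,0;\rho,\tau)\dd x\Big|\le C\X .
\]
By \eqref{eq:super1} with $\tau'=0$, \eqref{eq:scaling} and Fubini's theorem, the first integral is at most $C[s_0]_R$ in absolute value. By \eqref{eq:super2}, the second is at most $CS^4[r_0]_S$. We have used only that $R,S$ are bounded and $RS\le w_0$, so the bound on $\Fb$ follows by symmetry.
\end{proof}

\section{Global existence}

\begin{prop}\label{prop:master}
For each $M\ge1$ there are $\epsilon,C>0$ with the following property. Suppose that the data satisfy \eqref{eq:H}, that $|\Pb_0'|\le M$ and $[s_0]_R\le M$, and that
\[
\mathcal E:=\|\Psi_0\|_{C^1}+[r_0]_S+\X\le\epsilon .
\]
Then there is a unique global solution. Its first and second derivatives are bounded, and $|\alpha-\alpha_0(u)|+|\beta-\beta_0(\ub)|\le C\mathcal E$.
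\end{prop}

\begin{proof}
Differentiating $r_0=h\Psi_0$ and $s_0=h\Pb_0$ gives $\|r_0\|_{C^1}\le C\mathcal E$ and $\|s_0\|_{C^1}\le C$. Lemma \ref{lem:F} gives $|\F|\le C$ and $|\Fb|\le C\mathcal E$. The estimate now follows from \eqref{eq:formula}. Since $\alpha_0,\beta_0\ge1/C$, both $\alpha$ and $\beta$ have a positive lower bound when $\epsilon$ is small. We conclude by Theorem \ref{thm:large}(a) and \eqref{eq:rx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
In case (i), \eqref{eq:Qcomp} gives $[s_0]_R\le C$ and $[r_0]_S\le C\epsilon$. By Young's inequality,
\[
\X\le CR\int(r_0^4+s_0^4)\dd x\le C\epsilon .
\]
In case (ii), \eqref{eq:kappa} and \eqref{eq:Jkappa} give $\varkappa(|w|)+|J(w)|\le C|w|^m$. Hence $[s_0]_R\le C$, $[r_0]_S\le C\epsilon^{3+m}$, and
\[
\X\le C\int\big(R^2|s_0|^{3+m}+|r_0|^{3+m}\big)\dd x\le C\epsilon^2 .
\]
In both cases Proposition \ref{prop:master} applies with a larger value of $M$.
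\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(a)]
Constants may now depend on $\zeta$. Condition \eqref{eq:J} says that $[\so]_\delta<\infty$ for all small $\delta$; fix such a $\delta$. If the perturbation has size $\epsilon$, then $r_0$ and $s_0-\so$ are $O(\epsilon)$ in $C^1\cap L^1$. The function $z\mapsto z^3J(\rho z)$ is Lipschitz on the relevant range, uniformly for $|\rho|\le\delta$. So, for small $\epsilon$,
\begin{equation}\label{eq:L1}
[s_0]_R\le[\so]_\delta+C\|s_0-\so\|_{L^1}\le C,\qquad[r_0]_S+\X\le C\|r_0\|_{L^1}\le C\epsilon .
\end{equation}
Proposition \ref{prop:master} gives a global solution, with $\alpha=1+K(0)\so(u)^2+O(\epsilon)$ and $\beta=1+O(\epsilon)$. The leading terms are the values for the simple wave. The asserted estimates follow from \eqref{eq:derivs} and from
\begin{equation}\label{eq:explicit}
(\Psi,\Pb)=\big(r_0(u),s_0(\ub)\big)/h ,
\end{equation}
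where $h$ is a $C^3$ function of $r_0(u)s_0(\ub)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}(b)]
Constants may depend on the given solution. Nearby data are admissible, with ranges in a fixed, slightly larger rectangle. The pair $(r_0,s_0)$ depends Lipschitz continuously on the data in $C^1\cap L^3$. On that rectangle, the integrand $\Gamma(r,s;\rho,\tau)=s^3\mu B-r^3\lambda A$ of $\F$ satisfies
\[
|\Gamma|+|\partial_\rho\Gamma|+|\partial_\tau\Gamma|\le C(|r|^3+|s|^3),\qquad|\partial_r\Gamma|+|\partial_s\Gamma|\le C(r^2+s^2).
\]
The same holds for the integrand of $\Fb$. By H\"older's inequality and \eqref{eq:formula}, the pair $(\alpha,\beta)\in L^\infty(\R^2)$ depends Lipschitz continuously on the data. Also $\F$ and $\Fb$ are bounded.

For the given solution, \eqref{eq:rx} yields $|r_0'(u)|\le C\alpha(u,\ub)$. Hence $\alpha_0\le\alpha+C|r_0'|\le C\alpha$, and $\alpha$ has a positive lower bound. So does $\beta$. These bounds persist for nearby data, which therefore have global solutions with bounded second derivatives. The remaining assertions follow from \eqref{eq:explicit}, \eqref{eq:derivs} and $2\dd\phi=\Psi\theta_1+\Pb\theta_2$.
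\end{proof}

\section{Shock formation}

\subsection{Unstable simple waves}

Constants in this subsection may depend on $\zeta$. Fix $\chi_0\in C_c^\infty((-1,1))$ with $\chi_0\ge0$ and $\chi_0=1$ near $0$. Adding $\chi$ to the initial velocity of the simple wave gives $\Psi_0=\chi$ and $\Pb_0=\so+\chi$. For small $\chi$ these data are admissible. Outside the support of $\chi$ they have $r_0=0$, $s_0=\so$ and $\beta_0=1$.

\begin{proof}[Proof of Theorem \ref{thm:class}(b)]
Let $\delta>0$ be small. Then $[\so]_\delta=\infty$. The supremum that defines it is still infinite over intervals with one endpoint at $0$. By \eqref{eq:scaling}, and \eqref{eq:super1} with $\tau=0$ and $\tau'=\so(z)$,
\[
\sup_{|\rho|\le\delta}\Big|\int_z^0\so^3J(\rho\so)\dd x\Big|\le C\sup_{|\rho|\le\delta}\Big|\int_z^0\so^3\mu\big(0,\so;\rho,\so(z)\big)\dd x\Big| ,
\]
with $C$ independent of $z$. So for any $L$ we can find $|z|>1$ and $|\rho|\le\delta$ such that
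\[
G:=\int_z^0\so^3\mu\big(0,\so;\rho,\so(z)\big)\dd x\qquad\text{satisfies}\quad|G|\ge L .
\]

Take $\chi=(c_0+c_1x)\chi_0$. Then
\[
r_0(0)=c_0\,h\big(-c_0(\so(0)+c_0)\big),\qquad r_0'(0)=(1+O(c_0))c_1+O(c_0^2).
\]
We can therefore choose $|c_0|+|c_1|\le C\delta$ so that $r_0(0)=\rho$ and $r_0'(0)=-\delta\sgn G$. The integrands of $G$ and of $\F(\rho,s_0(z);z,0)$ are bounded, and they agree outside $[-1,1]$. Hence \eqref{eq:formula} gives
\[
\alpha(0,z)\le C-\delta(L-C).
\]
This is negative for large $L$, so there is no global solution. As $\delta\to0$, we have $\chi\to0$ in $C_c^\infty((-1,1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(c)]
By part (b), we may assume \eqref{eq:J}. Choose $x_n$ with $|\so'(x_n)|\to\infty$, so that $|x_n|\to\infty$. We may assume that $|x_n|>1$ and that $x_n$ and $\so'(x_n)$ have constant signs. Take $\chi=c_0\chi_0$ with $c_0\ne0$ small. The bounds \eqref{eq:L1} do not involve $\so'$, and $|r_0'|\le C|c_0|$ because $\chi$ has compact support. Lemma \ref{lem:F} therefore gives $\alpha\ge1/C$ on $\R^2$. Integrating the second equation of \eqref{eq:jac}, we get
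\[
\beta(-\sgn x_n,x_n)=1+\so'(x_n)\sgn(x_n)\int_{-1}^1r_0(u)^3\kappa\big(r_0(u)\so(x_n)\big)\alpha(u,x_n)\dd u .
\]
The integral has the sign of $c_0\kappa(0)$, and it is bounded away from zero uniformly in $n$. For one choice of the sign of $c_0$, the right side tends to $-\infty$. So there is no global solution.
\end{proof}

\subsection{Necessity for general data}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We write $C$ for constants that depend only on $f$ and $M$. We write $C_*$ for constants that may also depend on the data, but not on the point $z\in\R$ used below.

\emph{Step 1: two-sided bounds.} Since $r_0$ is not monotone, there are $x_1<x_2<x_3$ such that $r_0(x_2)$ is strictly above, or strictly below, both $r_0(x_1)$ and $r_0(x_3)$. So an interval of values is crossed both upwards and downwards. By Sard's theorem, we can choose two values $\rho_1\ne\rho_2$ and points $u_j^\pm$ with $r_0(u_j^\pm)=\rho_j$ and $\pm r_0'(u_j^\pm)>0$.

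Since $\alpha(u_j^\pm,z)>0$, formula \eqref{eq:formula} gives $\pm\F(\rho_j,s_0(z);z,u_j^\pm)\ge-C_*$. Moving the endpoint $u_j^\pm$ to $0$ changes $\F$ by at most $C_*$. Hence
\[
|\F(\rho_j,s_0(z);z,0)|\le C_*\qquad(j=1,2).
\]
By the mean value theorem, $|\partial_\rho\F(\rho,s_0(z);z,0)|\le C_*$ for some $\rho$ between $\rho_1$ and $\rho_2$, which may depend on $z$. The same argument applies to $s_0$ and $\beta$. Thus, on the interval $I$ with endpoints $z$ and $0$, each of
\[
|\F|,\qquad|\partial_\rho\F|,\qquad|\Fb|,\qquad|\partial_\tau\Fb|
\]
is at most $C_*$ at some point $(\rho,\tau)\in\mathcal R$.

\emph{Step 2: expansion.} Put
\[
X_3=\Big|\int_Is_0^3\beta_0\Big|,\qquad X_4=\int_Is_0^4\beta_0,\qquad Y_3=\Big|\int_Ir_0^3\alpha_0\Big|,\qquad Y_4=\int_Ir_0^4\alpha_0 ,
\]
and let $Z$ be their sum. Recall that $\alpha_0$ and $\beta_0$ lie between $1/C$ and $C$. Let $g$ be a $C^1$ function on $[-R,R]\times[-S,S]$. Subtracting $g(0,0)$ and using Young's inequality gives
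\begin{equation}\label{eq:gZ}
\Big|\int_Is_0^3g(r_0,s_0)\beta_0\Big|+\Big|\int_Ir_0^3g(r_0,s_0)\alpha_0\Big|\le C\|g\|_{C^1}Z .
\end{equation}
For $g=\lambda$ or $g=\dot\lambda$, \eqref{eq:C1} gives $|g(r,s)-g(0,0)|\le C(|r|+s^4)$. In these two cases we therefore have
\[
\Big|\int_Ir_0^3g(r_0,s_0)\alpha_0\Big|\le C(Y_3+Y_4+R^3X_4).
\]
Write $\mu=\kappa(\rho s)+\nu$ and $\dot\mu=s\kappa'(\rho s)+\dot\nu$, and apply \eqref{eq:C1} and \eqref{eq:gZ} to $\nu$ and $\dot\nu$. If $\epsilon$ is small, then $\kappa'(w)/\kappa'(0)\ge1/2$ for $|w|\le RS$. We obtain, for all $(\rho,\tau)\in\mathcal R$,
\begin{align*}
|\F|&\ge|\kappa(0)|X_3-C(Y_3+Y_4)-CRZ,\\
|\partial_\rho\F|&\ge\tfrac12|\kappa'(0)|X_4-C(Y_3+Y_4)-CRZ .
\end{align*}
For $\Fb$ we use \eqref{eq:C1} with $R$ and $S$ exchanged. Now all four of $\lambda,\dot\lambda,\nu,\dot\nu$ are $O(R^3)$ in $C^1$. So \eqref{eq:gZ} gives
\begin{align*}
|\Fb|&\ge|\kappa(0)|Y_3-CY_4-CRZ,\\
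|\partial_\tau\Fb|&\ge\tfrac12|\kappa'(0)|Y_4-CRZ .
\end{align*}

\emph{Step 3: conclusion.} Recall that $\kappa(0)\kappa'(0)\ne0$. Reading the four inequalities from last to first and using Step 1, we bound $Y_4$, $Y_3$, $X_4$ and $X_3$ in turn by $C_*+CRZ$. The quantity $Z$ is finite and $R\le C\epsilon$. So for small $\epsilon$ we get $Z\le C_*$, uniformly in $z$. In particular $r_0,s_0\in L^4$. By \eqref{eq:ab0}, the functions $s_0^3(\beta_0-1)$ and $r_0^3(\alpha_0-1)$ are then integrable. Hence $\Q(r_0)+\Q(s_0)<\infty$, and \eqref{eq:Qcomp} completes the proof.
\end{proof}

\begin{exa}\label{ex:monotone}
Let $\kappa(0)\ne0$. Let $\vartheta$ be smooth, odd and nondecreasing, with $\vartheta=1$ on $[1,\infty)$. Take $s_0=\epsilon\vartheta$ and $r_0=-\epsilon\vartheta\sgn\kappa(0)$, with $\epsilon>0$ small. By \eqref{eq:formula}, $\alpha$ and $\beta$ are close to $1$ on $[-1,1]^2$. Also $\alpha=\alpha_0(u)$ for $|u|\ge1$, and $\beta=\beta_0(\ub)$ for $|\ub|\ge1$. For $|u|\le1\le|\ub|$, equation \eqref{eq:jac} gives $\ub\,\partial_{\ub}\alpha\ge0$. Likewise $u\,\partial_u\beta\ge0$ for $|\ub|\le1\le|u|$. So $\alpha,\beta>0$ everywhere, and the solution is global although its data do not decay.
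\end{exa}

\section{Conclusion}

It remains to make condition \eqref{eq:J} explicit.

\begin{proof}[Proof of Corollary \ref{cor:class}]
(a) We already know that $\Q(\zeta')<\infty$ implies \eqref{eq:J}. Conversely, assume \eqref{eq:J}. By \eqref{eq:Jkappa}, $J(0)=\kappa(0)\ne0$ and $J'(0)=\kappa'(0)\ne0$. The choice $\rho=0$ bounds $\int_I(\zeta')^3$. For small $\rho\neq0$ we have, pointwise,
\[
\frac{(\zeta')^3\big(J(\rho\zeta')-J(0)\big)}{\rho J'(0)}\ge\tfrac12(\zeta')^4 .
\]
So $\zeta'\in L^4$. Now apply Theorem \ref{thm:class}.

(b) By \eqref{eq:kappa} and \eqref{eq:Jkappa}, $J(w)=(j+o(1))w^m$ with $j\ne0$. For small $\rho\neq0$, the integrand $(\zeta')^3J(\rho\zeta')$ thus lies between $\frac12$ and $2$ times $j\rho^m(\zeta')^{3+m}$. By hypothesis it has a fixed sign near each of $\pm\infty$. Hence \eqref{eq:J} is equivalent to $\zeta'\in L^{3+m}$.

(c) If $N=0$ near $0$, then $J=0$ near $0$ by \eqref{eq:Jkappa}, and \eqref{eq:J} always holds. Conversely, \eqref{eq:J} for a small nonzero constant slope forces $J=0$ near $0$. Then \eqref{eq:Jkappa} gives $\varkappa(z)\le Cz^4\varkappa(z)^3$ for small $z$, so $\kappa$ and $N$ vanish near $0$. Finally, $N=0$ integrates to $e^f=e^{f(0)}(1-2f'(0)\sigma)^{-1/2}$.
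\end{proof}

For general $f$, condition \eqref{eq:J} cannot be replaced by a decay condition, as the following example shows.

\begin{exa}
Solve the ordinary differential equations $f''=2f'^2+2c^3h^4$ and $h'=hf'/(1+c)$ near $\sigma=0$, with $f(0)=f'(0)=0$ and $h(0)=1$. Extend $f$ smoothly to $\R$. Then $\kappa=1$ near $0$, and \eqref{eq:volterra} gives
\[
\mu=\sum_{n\ge0}\frac{(r^4-\rho^4)^n(s^4-\tau^4)^n}{16^n(n!)^2},\qquad J(w)=\sum_{n\ge0}\frac{(-w^4/16)^n}{(n!)^2}
\]
for small arguments. As $J$ is even, $\cos^3x\,J(\rho\cos x)$ has mean zero. The periodic wave $\sin(t-x)$ is therefore stable for this equation. Yet the small, decaying wave with slope $\epsilon(1+x^2)^{-1/6}$ is unstable, by Corollary \ref{cor:class}(b).
\end{exa}

\begin{rmk}
We have assumed throughout that the slope $\zeta'$ is bounded. When $N(0)=0$, we have not classified the profiles that satisfy \eqref{eq:J} but have unbounded $\zeta''$. Our non-existence statements concern solutions on all of $\R^{1,1}$, so the breakdown may occur in the future or in the past.
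\end{rmk}

\begin{thebibliography}{99}
\small
\bibitem{AW} L.~E. Abbrescia and W.~W.~Y. Wong, \emph{Geometric analysis of 1+1 dimensional quasilinear wave equations}, arXiv:1912.04692.
\bibitem{Bab} E. Babichev, \emph{Formation of caustics in k-essence and Horndeski theory}, arXiv:1602.00735.
\bibitem{CS} L.~D. Cha and A. Shao, \emph{Global stability of traveling waves for $(1+1)$-dimensional systems of quasilinear wave equations}, arXiv:2008.09991.
\bibitem{CD} F. Colombini and D. Del Santo, \emph{Formation of singularities for nonlinear hyperbolic $2\times2$ systems with periodic data}, Osaka J. Math. 34 (1997), 843--857.
\bibitem{KM} S. Klainerman and A. Majda, \emph{Formation of singularities for wave equations including the nonlinear vibrating string}, Comm. Pure Appl. Math. 33 (1980), 241--263.
\bibitem{KT} D.-X. Kong and M. Tsuji, \emph{Global solutions for $2\times2$ hyperbolic systems with linearly degenerate characteristics}, Funkcial. Ekvac. 42 (1999), 129--155.
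\bibitem{KZZ} D.-X. Kong, Q. Zhang and Q. Zhou, \emph{The dynamics of relativistic strings moving in the Minkowski space $\R^{1+n}$}, Comm. Math. Phys. 269 (2007), 153--174.
\bibitem{LZK} T.-T. Li, Y. Zhou and D.-X. Kong, \emph{Weak linear degeneracy and global classical solutions for general quasilinear hyperbolic systems}, Comm. Partial Differential Equations 19 (1994), 1263--1317.
\bibitem{LQ} C. Liu and P. Qu, \emph{Existence and stability of traveling wave solutions to first-order quasilinear hyperbolic systems}, J. Math. Pures Appl. 100 (2013), 34--68.
\bibitem{Lud} G.~S.~S. Ludford, \emph{On an extension of Riemann's method of integration, with applications to one-dimensional gas dynamics}, Proc. Cambridge Philos. Soc. 48 (1952), 499--510.
\bibitem{LYY} G.~K. Luli, S. Yang and P. Yu, \emph{On one-dimension semi-linear wave equations with null conditions}, arXiv:1712.05076.
\bibitem{MNW} S. Mukohyama, R. Namba and Y. Watanabe, \emph{Is the DBI scalar field as fragile as other $k$-essence fields?}, arXiv:1605.06418.
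\bibitem{SZ} E.~V. Shiryaeva and M.~Yu. Zhukov, \emph{Hodograph method and numerical integration of two hyperbolic quasilinear equations. Part I. The shallow water equations}, arXiv:1410.2832.
\bibitem{WW} J. Wang and C. Wei, \emph{Global stability of the plane wave solutions to the relativistic string with non-small perturbations}, arXiv:2111.07261.
\bibitem{Zha} D. Zha, \emph{On one-dimension quasilinear wave equations with null conditions}, arXiv:1912.05116.
\bibitem{Zhou} Y. Zhou, \emph{Global classical solutions to quasilinear hyperbolic systems with weak linear degeneracy}, Chinese Ann. Math. Ser. B 25 (2004), 37--56.
\end{thebibliography}

\end{document}
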